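\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}[1]{{}^t\!#1}

\begin{document}

\title[Exterior and symmetric square factors without genericity]{Local Langlands correspondence for $GL_n$ and the exterior and symmetric square local coefficients of non-generic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
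Let $F$ be a $p$--adic field and let $R$ be the exterior or the symmetric square representation of $GL_n(\mathbb C)$. Cogdell, Shahidi and Tsai proved that the local Langlands correspondence matches the Artin factors of $R\rho$ with the factors defined by Shahidi. Their theorem amounts to a functional equation: the Siegel intertwining operator of a split orthogonal group acts on Whittaker functionals by the Artin $\gamma$--factor. This equation has a meaning only for generic representations of $GL_n(F)$. We remove that restriction. For every irreducible admissible $\pi$, the induced representation carries a unique iterated Bessel functional. We show that the intertwining operator acts on it by $\gamma(s,(R\rho)^N,\psi)$, where $\rho$ is the parameter of the Zelevinsky dual of $\pi$ and $(R\rho)^N$ is the kernel of the monodromy operator. The generic representations are those with $N=0$. The proof is a local descent along highest derivatives, which interchanges the two squares at each step.
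\end{abstract}

\maketitle

\section{Introduction}

In Tate's thesis the local $\gamma$--factor of a character is the ratio of two functionals which a uniqueness principle forces to be proportional. Its arithmetic generalization is due to Dwork, Langlands and Deligne \cite{De}, and attaches to each representation $\rho$ of the Weil--Deligne group $W_F'$ the function
\[
\gamma(s,\rho,\psi)=\veps(s,\rho,\psi)\,\frac{L(1-s,\rho^\vee)}{L(s,\rho)}.
\]
On the analytic side, Shahidi \cite{Sh81,Sh90} took the uniqueness of Whittaker functionals as his principle. An intertwining operator carries one such functional to a multiple of another. The multiple is the inverse of his local coefficient, and it defines factors $\gamma(s,\pi,R,\psi)$ for certain representations $R$ of the dual group, among them $\Lambda^2$ and $\Sym^2$ for $GL_n$.

Let $\rho\mapsto\pi(\rho)$ be the local Langlands correspondence for $GL_n$ over a $p$--adic field \cite{HT,He00}. For $R=\Lambda^2$ or $\Sym^2$, Henniart \cite{He10} proved
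\begin{equation}\label{cst}
\gamma(s,\pi(\rho),R,\psi)=\gamma(s,R\rho,\psi)
\end{equation}
up to a root of unity. Cogdell, Shahidi and Tsai \cite{CST} proved it exactly, and it is equivalent to their theorem on $L$-- and $\veps$--factors. Henniart later gave another proof \cite{He23}. There are versions for the twisted squares \cite{GL,She} and for Asai factors \cite{Sha}. More recent work concerns the exterior square $\veps$--factor \cite{Ra}, stability for the exterior cube of $GL_6$ \cite{DS}, and local coefficients in families \cite{GK}.

The left side of \eqref{cst} is a ratio of functionals only if $\pi(\rho)$ is generic. Otherwise there is no Whittaker functional, and the factor is \emph{defined} as a product of factors of generic representations, through the Langlands classification. The Schwartz spaces of \cite{HY} do give zeta integrals for non-generic representations, but they are constructed from the Artin factors.

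Actual functional equations for the intertwining operator are known for special non-generic $\pi$. For characters they are due to Sweet \cite{Sw} and are used in the doubling method \cite{LR}. For Speh representations they are due to Cai, Friedberg and Kaplan \cite{CFK}. Friedberg and Goldberg \cite{FG} defined local coefficients by Bessel models, allowing a non-generic representation on the classical factor of a Levi subgroup. In this paper we treat all irreducible representations of $GL_n(F)$.

To state the result, let $F$ be a finite extension of $\mathbb Q_p$ and $\psi$ a non-trivial character of $F$. Let $\rho$ be an $n$--dimensional Frobenius semisimple representation of $W_F'$, with monodromy operator $N$. Write $Z(\rho)$ for the image of $\pi(\rho)$ under the Zelevinsky involution. Every irreducible admissible representation $\pi$ of $GL_n(F)$ is $Z(\rho)$ for exactly one $\rho$, and it is generic if and only if $N=0$ \cite{Ze}. The kernel $(R\rho)^N$ of the monodromy operator of $R\rho$ is a representation of $W_F$.

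Put $\pi_s=\pi\otimes|\det|^{(s-1)/2}$ and $\pi^\theta_s(g)=\pi_s(\tp g^{-1})$. Let $V$ be a split quadratic space, of dimension $2n$ if $R=\Lambda^2$ and $2n+1$ if $R=\Sym^2$. Induction from the Siegel parabolic subgroup gives two representations of $O(V)$ and a standard intertwining operator
\[
A(s):I(\pi_s)\longrightarrow I(\pi_s^\theta).
\]
In Section \ref{defs} we attach to $\pi$ a unipotent subgroup of $O(V)$, extended by some commuting involutions, and a character of that group. Functionals which transform by this character are called \emph{iterated Bessel functionals}. For generic $\pi$ they are Whittaker functionals.

\begin{thm}\label{main}
Let $\pi=Z(\rho)$ be any irreducible admissible representation of $GL_n(F)$, and let $R=\Lambda^2$ or $\Sym^2$.
\begin{enumerate}
\item For every $s\in\mathbb C$, the iterated Bessel functionals on $I(\pi_s)$ form a one-dimensional space, and so do those on $I(\pi_s^\theta)$. These spaces are spanned by the explicit functionals $\lambda(s)$ and $\lambda^\theta(s)$ of \eqref{lambda}, which are holomorphic in $s$.
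\item We have
\[
\lambda^\theta(s)\circ A(s)=\gamma\big(s,(R\rho)^N,\psi\big)\,\lambda(s).
\]
\end{enumerate}
\end{thm}

The case $N=0$ is the theorem of \cite{CST}, which we use. In general the constant is
\[
\veps\big(s,(R\rho)^N,\psi\big)\,\frac{L\big(1-s,((R\rho)^N)^\vee\big)}{L(s,R\rho)}.
\]
It therefore depends on the monodromy operator, as neither side of \eqref{cst} does. It differs from the factor defined by the Langlands classification by the $\gamma$--factor of $R\rho/(R\rho)^N$.

The proof compares two recursions. Let $\rho^-$ be obtained from $\rho$ by shortening each Jordan block of $N$ by one, and let $R'$ be the square other than $R$. On the arithmetic side, the Clebsch--Gordan rule gives $(R\rho)^N=R(\rho^N)\oplus(R'\rho^-)^N$. On the analytic side, $\pi^-=Z(\rho^-)$ is a twist of the highest derivative of $\pi$. A Bessel integral $B$ maps $I(\pi_s)$ onto the representation induced from $\pi_s^-$ on a smaller orthogonal group $O(W)$, where $\dim V-\dim W$ is odd. The main new step is the following.

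\medskip
\noindent{\bf Descent of the intertwining operator} (Proposition \ref{descent}). {\it Let $A_V(s)$ and $A_W(s)$ be the intertwining operators attached to $\pi$ and $\pi^-$. Then
\[
B^\theta\circ A_V(s)=\gamma\big(s,R(\rho^N),\psi\big)\,A_W(s)\circ B .
\]}
\medskip

The map $B$ belongs to the descent method of Ginzburg, Rallis and Soudry. The Jacquet module computed in Proposition \ref{bessel} is essentially a case of \cite[Ch.~5]{GRS11}, and the exchange of roots that we use goes back to \cite{JPSS,GRS99}. Ginzburg and Soudry \cite{GS} carried out this descent globally for Eisenstein series induced from Speh representations. We include proofs in Section \ref{jac} because we need the exact normalizations. The constant is computed in Section \ref{const}.

We work with orthogonal groups, whereas \cite{CST} works with $GSp_{2n}$. The choice matters here. For $Sp_{2n}$ with $n$ even, the constant found in \cite{Sw} for a character contains an additional inverse $\gamma$--factor, so the literal analogue of Theorem \ref{main} fails. We do not treat the symplectic or the exceptional groups.

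\section{Local coefficients for arbitrary representations}\label{defs}

Let $q$ be the order of the residue field of $F$. We give $F$ the measure which is self-dual for $\psi$. Put $G_n=GL_n(F)$ and $\nu=|\det|$. Let $U_n$ be the upper triangular unipotent subgroup, with character $\psi(u)=\psi(\sum u_{i,i+1})$. Let $J_n$ be the antidiagonal matrix whose $(i,n+1-i)$ entry is $(-1)^{i-1}$. For any smooth $\pi$ put $\pi^\theta(g)=\pi(\tp g^{-1})$. We set $\delta=0$ if $R=\Lambda^2$ and $\delta=1$ if $R=\Sym^2$.

\subsection{The induced representation}
Let $V=V_{n,\delta}$ be the space of rows $(a,t,b)\in F^n\oplus F^\delta\oplus F^n$ with the quadratic form $a\,\tp b-t^2$. Its standard basis is $e_1,\dots,e_n,e_0,e_1^*,\dots,e_n^*$. The associated bilinear form has $\la e_i,e_i^*\ra=1$ and $\la e_0,e_0\ra=-2$. When $\delta=0$, the vector $e_0$ and the column $v$ below are omitted. The group $O(V)$ acts on the right and contains
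\[
m(g)=\begin{pmatrix}g&&\\&1&\\&&\tp g^{-1}\end{pmatrix},\qquad
n(v,Y)=\begin{pmatrix}I&v&Y\\&1&2\,\tp v\\&&I\end{pmatrix},\quad Y+\tp Y=2v\,\tp v .
\]
Let $M=m(G_n)$. Let $\cS$ be the group of the $n(v,Y)$, with the Haar measure $\prod_i dv_i\prod_{i<j}dY_{ij}$.

A \emph{frame} is an ordered basis of a maximal isotropic subspace. Examples are $\be=(e_1,\dots,e_n)$ and $\be^*=(e_1^*,\dots,e_n^*)$. We view a frame as a matrix with $n$ rows. Then $G_n$ acts on frames on the left, $O(V)$ acts transitively on the right, and
\begin{equation}\label{move}
\be\, n(v,Y)\,m(g)=g\,\be\, n(g^{-1}v,\ g^{-1}Y\,\tp g^{-1}).
\end{equation}
When $\delta=0$ the maximal isotropic subspaces form two families, each stable under $SO(V)$.

For a smooth representation $\pi$ of $G_n$, let $I(\pi)=I_V(\pi)$ be the space of smooth $\pi$--valued functions on frames such that
\[
f(g\bx)=\nu(g)^{-(n-1+\delta)/2}\pi(g)f(\bx).
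\]
The group $O(V)$ acts by $(hf)(\bx)=f(\bx h)$. Passing to the function $h\mapsto f(\be^*h)$ identifies $I(\pi)$ with the normalized induction of $\pi^\theta$ from the stabilizer of the span of $\be^*$.

For $\pi$ of finite length, the intertwining operator $A=A_V(s):I(\pi_s)\to I(\pi_s^\theta)$ is
\[
Af(\be^*h)=\int_{\cS}f(\be\, nh)\,dn .
\]
It converges absolutely for $\mathrm{Re}(s)\ll0$ and is rational in $q^{-s/2}$ \cite[IV.1]{Wa}. For $n=0$, $I(\pi)$ is the space of $\pi$ and $A$ is the identity.

\subsection{The highest derivative}
Let $1\le k\le n$ and $n'=n-k$. A smooth representation $\pi$ has \emph{level} $\le k$ if its derivatives $\pi^{(i)}$, in the sense of \cite{BZ77}, vanish for $i>k$. Put
\[
u^+(c)=\begin{pmatrix}I_k&c\\&I_{n'}\end{pmatrix},\qquad
u^-(b)=\begin{pmatrix}I_k&\\b&I_{n'}\end{pmatrix}.
\]
The rows of $c$ are $c_1,\dots,c_k$ and the columns of $b$ are $b_1,\dots,b_k$. In integrals over $c$ or $b$, the rows and columns that are not integrated are zero.

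Let $D:\pi\to\pi^-$ be the projection onto the coinvariants for the character $\diag(u,I)u^+(c)\mapsto\psi(u)$, where $u\in U_k$. We let $G_{n'}$ act on $\pi^-$ by
\[
D\big(\pi(\diag(I_k,g))w\big)=\nu(g)^{-(k-1)/2}\pi^-(g)D(w).
\]
Thus $(\pi_s)^-=(\pi^-)_s$.

\begin{lemma}[Exchange of Roots]\label{exch}
Let $\pi$ be smooth of level $\le k$.
\begin{enumerate}
\item The map $\bar D(w)=\int D(\pi(u^-(b))w)\,db_2\cdots db_k$ identifies $\pi^-$ with the coinvariants for the character $\diag(u,I)u^-(b)\mapsto\psi(u)$. Moreover $\pi^-\simeq\nu^{1/2}\pi^{(k)}$.
\item We have $D(w)=\int\bar D(\pi(u^+(c))w)\,dc_1\cdots dc_{k-1}$. Here and in (1) the integrand has compact support.
\item The representation $\pi^\theta$ has level $\le k$, and $D^\theta=\bar D\circ\pi(\diag(J_k,I))$ identifies $(\pi^\theta)^-$ with $(\pi^-)^\theta$.
\end{enumerate}
\end{lemma}

This lemma and the next proposition are proved in Section \ref{jac}.

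\subsection{Bessel descent}
Put $l=k-1+\delta$ and let $X_i$ be the span of $e_1^*,\dots,e_i^*$. Let $\cB$ be the unipotent radical of the stabilizer of the flag $X_1\subset\dots\subset X_l$. Set
\[
y=-e_0/2\quad(\delta=1),\qquad y=e_k+e_k^*\quad(\delta=0).
\]
Put $y_i=e_{i+1}^*$ for $i<l$ and $y_l=y$. Then
\[
\psi(h)=\psi\Big(\sum_{i=1}^l\la e_ih,y_i\ra\Big)
\]
is a character of $\cB$.

Let $V'$ be spanned by $e_0$ and the $e_i,e_i^*$ with $i>l$, and let $W$ be the orthogonal complement of $y$ in $V'$. We identify $W$ with $V_{n',1-\delta}$ by using the basis vectors $e_i,e_i^*$ with $i>k$. When $\delta=0$ we take $e_k-e_k^*$ as the vector $e_0$ of $W$, and we let $r\in O(W)$ be the reflection which interchanges $e_k$ and $e_k^*$. The subgroup $O(W)$ of $O(V)$ normalizes $\cB$ and fixes its character. We split the standard frames after $k$ vectors, as $\be=(\be_1,\be_2)$ and $\be^*=(\be_1^*,\be_2^*)$.

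A \emph{stable integral} $\int^{\st}$ over a quotient $\cB'\backslash\cB$ is the common value, if there is one, of the integrals over the images of all sufficiently large compact open subgroups of $\cB$. We identify $(\cB\cap M)\backslash\cB$ with $\cB\cap\cS$, with the measure given by the coordinates $v_i$ and $Y_{ij}$ for $i\le l$ and $i<j$. For $f\in I_V(\pi)$ set
\[
\beta_0(f)=\int^{\st}_{(\cB\cap M)\backslash\cB}D(f(\be h))\,\psi^{-1}(h)\,dh .
\]
Let $\beta(f)=\beta_0(f)$ if $\delta=1$, and $\beta(f)=\beta_0(f)+\beta_0(rf)$ if $\delta=0$. Finally set
\[
Bf(\be_2h)=\beta(hf),\qquad h\in O(W).
\]

\begin{prop}[Bessel Descent]\label{bessel}
Let $\pi$ be smooth of level $\le k$. The stable integral exists, and $B$ is a well defined $O(W)$--map from $I_V(\pi)$ onto $I_W(\pi^-)$. The space of $(\cB,\psi)$--coinvariants of $I_V(\pi)$ is
\[
I_W(\pi^-)\quad(\delta=1),\qquad I_W(\pi^-)\oplus\big(I_W(\pi^-)\otimes\det\big)\quad(\delta=0),
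\]
and $B$ is the projection onto $I_W(\pi^-)$.
\end{prop}

The same construction with $\pi^\theta$ and $D^\theta$ gives $\beta_0^\theta$, $\beta^\theta$ and
\[
B^\theta:I_V(\pi^\theta)\longrightarrow I_W((\pi^-)^\theta).
\]

\subsection{Iterated Bessel functionals}
Let $[a]$ be the $a$--dimensional special representation of $W_F'$, centered so that $[a]^N=|\cdot|^{(a-1)/2}$, and let $[0]=0$. If $\rho=\bigoplus\varrho_i\otimes[a_i]$ with irreducible representations $\varrho_i$ of $W_F$ and $a_i\ge1$, then
\[
\rho^N=\bigoplus\varrho_i\otimes|\cdot|^{(a_i-1)/2},\qquad
\rho^-=\bigoplus\varrho_i\otimes[a_i-1].
\]
Zelevinsky's theorem \cite[Theorem 8.1]{Ze} says that the highest non-zero derivative of $\pi=Z(\rho)$ has order $k=\dim\rho^N$ and equals $\nu^{-1/2}Z(\rho^-)$. For irreducible $\pi$ we always use this $k$, so that $\pi^-=Z(\rho^-)$.

We can now repeat the descent with $(\pi^-,W)$ in place of $(\pi,V)$. This gives spaces $V\supset W_1\supset\dots\supset W_d$, groups $\cB_1,\dots,\cB_d$ and irreducible representations $\pi^{[1]}=\pi^-,\dots,\pi^{[d]}$. The last of these is a representation of $G_0$, that is, a line, and we identify it with $\mathbb C$.

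An \emph{iterated Bessel functional} is a functional which transforms by $\psi$ under each $\cB_i$, and by the sign $\pi^{[i]}(-I)$ under each $-1\in O(W_i)$. Composing the successive descent maps, we obtain two such functionals, on $I(\pi_s)$ and on $I(\pi_s^\theta)$:
\begin{equation}\label{lambda}
\lambda(s)=B_d\circ\dots\circ B_1,\qquad
\lambda^\theta(s)=B_d^\theta\circ\dots\circ B_1^\theta .
\end{equation}
Both take values in the same line $\pi^{[d]}$. So the constant in Theorem \ref{main} does not depend on how that line is identified with $\mathbb C$.

\section{Proof of the Theorem}

\subsection{The generic case}
If $k=n$, then $\cB=m(U_n)\cS$ is a maximal unipotent subgroup, $D=\bar D$ is the projection onto Whittaker coinvariants, and $\beta_0$ is the Jacquet integral. We first put \eqref{cst} into this notation.

\begin{prop}[Equality for Generic Representations]\label{generic}
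Let $\tau$ be an irreducible generic representation of $G_n$, and let $\varrho$ be the representation of $W_F$ attached to its supercuspidal support. Then $B^\theta\circ A=\gamma(s,R\varrho,\psi)\,B$ on $I(\tau_s)$.
\end{prop}

\begin{proof}
The case $n=1$, $\delta=0$ is immediate, since then $Af(\be)=f(\be r)$. In the other cases, pin $SO(V)$ by the root subgroups $m(I+tE_{i,i+1})$ for $i<n$, together with the last simple root subgroup, parametrized by $v_n$ if $\delta=1$ and by $Y_{n-1,n}$ if $\delta=0$. Our character of $\cB$ is the one attached to this pinning. Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the $i$--th root homomorphism.

If $\delta=1$, put $r=\dot s_n$; it interchanges $e_n,e_n^*$ and negates $e_0$. If $\delta=0$, then $r$ preserves the pinning and $\dot s_n=r\dot s_{n-1}r$. In both cases, following the basis vectors gives
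\[
w:=r\,(\dot s_{n-1}r)\cdots(\dot s_1\cdots\dot s_{n-1}r)=\begin{pmatrix}&&J_n\\&(-1)^n&\\J_n&&\end{pmatrix}.
\]
Put $\epsilon=n(1-\delta)$. Then $r^\epsilon w$ is a product of $\dim\cS$ of the $\dot s_i$; for $\delta=0$ one sees this by moving each $r$ to the left. So $r^\epsilon w$ is the standard representative of the long Weyl element modulo $M$.

Let $\phi(h)=f(\be^*h)$. Shahidi's local coefficient $C$ of $\tau_s^\theta$ is defined by
\begin{multline}\label{lc}
\int_{\cS}D^\theta\phi(w^{-1}nr^\epsilon)\psi^{-1}(n)\,dn\\
=C\int_{\cS}\int_{\cS}D^\theta\phi(w^{-1}n'w^{-1}n)\,dn'\,\psi^{-1}(n)\,dn,
\end{multline}
where the integrals in $n$ are stable. With these representatives and measures, $C=\gamma(0,\tau_s^\theta,R,\psi)$; see \cite[Theorem 3.5]{Sh90} and \cite[\S2.2]{AGIKMS}. (The conventions in the literature differ by a contragredient or a value of the central character. They are distinguished by the principal series, and hence by $SL_2$, where ours gives $C^{-1}=\int\chi(t)\psi(-t)\,dt/|t|=\gamma(0,\chi,\psi)^{-1}$.)

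Since $\tau^\theta$ is the contragredient of $\tau$, and $\det R\varrho=(\det\varrho)^{n\pm1}$, equation \eqref{cst} gives
\[
C^{-1}=\gamma(1-s,R\varrho^\vee,\psi)^{-1}=\omega_\tau(-1)^{n-1}\gamma(s,R\varrho,\psi).
\]
Now $\be^*w^{-1}=J_n^{-1}\be$ and $\tp J_n=(-1)^{n-1}J_n$. Hence the left side of \eqref{lc} is $\beta_0(r^\epsilon f)$, and the double integral is $\omega_\tau(-1)^{n-1}\beta_0^\theta(Af)$. Therefore
\[
\beta_0^\theta(Af)=\gamma(s,R\varrho,\psi)\,\beta_0(r^\epsilon f).
\]
For $\delta=1$ this is the assertion. For $\delta=0$, add the same identity for $rf$.
\end{proof}

\subsection{The two recursions}
The analytic recursion is the following. Its proof occupies Section \ref{const}.

\begin{prop}[Descent of the Intertwining Operator]\label{descent}
Let $\pi=Z(\rho)$. On $I_V(\pi_s)$ we have
\[
B^\theta\circ A_V(s)=\gamma\big(s,R(\rho^N),\psi\big)\,A_W(s)\circ B .
\]
\end{prop}

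Here is its arithmetic counterpart.

\begin{lemma}[Arithmetic Descent]\label{arith}
If $\{R,R'\}=\{\Lambda^2,\Sym^2\}$, then
\[
(R\rho)^N\simeq R(\rho^N)\oplus(R'\rho^-)^N .
\]
\end{lemma}

\begin{proof}
The Clebsch--Gordan rule gives
\begin{gather*}
[a]\otimes[b]=[a+b-1]\oplus\big([a-1]\otimes[b-1]\big),\\
\Sym^2[a]=[2a-1]\oplus\Lambda^2[a-1],\qquad \Lambda^2[a]=\Sym^2[a-1].
\end{gather*}
We also have $R(\varrho\otimes[a])=(R\varrho\otimes\Sym^2[a])\oplus(R'\varrho\otimes\Lambda^2[a])$. It follows that
\[
R\rho\simeq\bigoplus_i\big(R\varrho_i\otimes[2a_i-1]\big)\oplus\bigoplus_{i<j}\big(\varrho_i\otimes\varrho_j\otimes[a_i+a_j-1]\big)\oplus R'\rho^- .
\]
The kernel of $N$ on the first two sums is $R(\rho^N)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and some corollaries}
The element $-1\in O(W)$ acts on $I_W(\pi_s^-)$ by $\pi^-(-I)$. If $\delta=0$, then $\dim W$ is odd, so this element acts on $I_W(\pi_s^-)\otimes\det$ by the opposite sign. By Proposition \ref{bessel}, composition with $B$ is therefore a bijection from the iterated Bessel functionals on $I_W(\pi_s^-)$ to those on $I_V(\pi_s)$. By induction the latter form the line spanned by $\lambda(s)$.

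Proposition \ref{bessel} also applies to the universal twist $\pi\otimes\mathbb C[q^{\pm s/2}]$. It shows that $B$ sends sections which are Laurent polynomials in $q^{s/2}$ to sections of the same kind. So $\lambda(s)$ is holomorphic. The same arguments apply to $\lambda^\theta(s)$, and this proves (1).

For (2) we induct on $n$, the case $n=0$ being trivial. Since $W=V_{n',1-\delta}$, the theorem for $\pi^-$ and $W$ has the constant $\gamma(s,(R'\rho^-)^N,\psi)$. Proposition \ref{descent} then gives
\[
\lambda^\theta(s)\circ A(s)=\gamma\big(s,R(\rho^N),\psi\big)\,\gamma\big(s,(R'\rho^-)^N,\psi\big)\,\lambda(s),
\]
and Lemma \ref{arith} finishes the proof. \hfill$\Box$

\medskip

The first corollary covers characters and Speh representations; compare \cite{LR,CFK}.

\begin{cor}[Speh Representations]
If $\rho=\varrho\otimes[a]$ for a semisimple representation $\varrho$ of $W_F$, the constant in Theorem \ref{main} is
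\[
\prod_{\substack{1\le j\le a\\ j\ \mathrm{odd}}}\gamma(s+a-j,R\varrho,\psi)\prod_{\substack{1\le j\le a\\ j\ \mathrm{even}}}\gamma(s+a-j,R'\varrho,\psi).
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{arith} $a$ times.
\end{proof}

\begin{cor}[Poles and Reducibility]
Let $\pi=Z(\rho)$ be arbitrary and let $s_0\in\mathbb C$.
\begin{enumerate}
\item If $\gamma(s,(R\rho)^N,\psi)$ has a pole of order $m$ at $s_0$, then $A(s)$ has a pole of order at least $m$ there.
\item If $\gamma(s,(R\rho)^N,\psi)$ vanishes at $s_0$, then the representation $I(\pi_{s_0})$ of $O(V)$ is reducible.
\end{enumerate}
\end{cor}

\begin{proof}
Both functionals are holomorphic and nowhere zero, which gives (1). Sections supported on $G_n\be\cS$ show that $A(s)$ has no zero. So in case (2), its leading Laurent coefficient at $s_0$ is a non-zero intertwining operator whose image is killed by $\lambda^\theta(s_0)$. Hence $I(\pi_{s_0}^\theta)$ is reducible, and so is its contragredient $I(\pi_{s_0})$.
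\end{proof}

\section{Descent of the intertwining operator I: Jacquet modules}\label{jac}

\subsection{Proof of Lemma \ref{exch}}
For $0\le j\le k-1$, let $T_j$ be the group generated by $U_k$, the rows $c_1,\dots,c_j$ and the columns $b_{j+2},\dots,b_k$. Extend $\psi$ to $T_j$, trivially on these rows and columns.

Let $j\ge1$. The row $c_j$ and the column $b_{j+1}$ normalize $T_j\cap T_{j-1}$ and its character. Their commutator lies in $U_k$, and $\psi$ takes the value $\psi(\pm c_jb_{j+1})$ on it. Let $E$ be a $(T_j,\psi)$--equivariant linear map on a smooth representation $\pi$. The function
\[
b_{j+1}\mapsto E(\pi(u^-(b_{j+1}))w)
\]
is unchanged on multiplication by $\psi(c_jb_{j+1})$ for all small $c_j$, so it has compact support. Its integral $E'(w)$ is $(T_{j-1},\psi)$--equivariant, and its Fourier transform is $c_j\mapsto E'(\pi(u^+(c_j))w)$. By Fourier inversion,
\[
E(w)=\int E'(\pi(u^+(c_j))w)\,dc_j .
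\]
The roles of the row and the column can be reversed, so $E\mapsto E'$ is a bijection. Hence the coinvariants for all the $(T_j,\psi)$ are isomorphic. So far the level has played no part.

After a permutation of the basis and up to a twist, the $(T_0,\psi)$--coinvariants are the representation $(\Phi^-)^{k-1}\pi$ of the mirabolic subgroup of $G_{n'+1}$, in the notation of \cite[\S3]{BZ77}. For $k<n$, having level $\le k$ means that $(\Phi^-)^k\pi=0$. This holds exactly when the unipotent radical of that mirabolic subgroup, which is the column $b_1$, acts trivially.

The automorphism $g\mapsto\diag(J_k,I)\,\tp g^{-1}\diag(J_k,I)^{-1}$ interchanges $(T_0,\psi)$ and $(T_{k-1},\psi)$, and it interchanges $b_1$ and $c_k$. Using it with $k+1$ in place of $k$, together with the isomorphisms above, we see that $\pi^\theta$ has level $\le k$ when $\pi$ does. Using it with $k$, we then see that
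\begin{equation}\label{auto}
\text{the row $c_k$ acts trivially on the $(T_{k-1},\psi)$--coinvariants of $\pi$.}
\end{equation}

Thus the two spaces of coinvariants in the lemma are those of $T_{k-1}$ and $T_0$. Composing the exchanges gives the formulas in (1) and (2) as iterated integrals, and it gives the identification of spaces in (3). A change of variables shows that
\[
\bar D\big(\pi(\diag(I_k,g))w\big)=\nu(g)^{(k-1)/2}\pi^-(g)\bar D(w).
\]
This proves that the identification in (3) is equivariant. It also gives $\pi^-\simeq\nu^{1/2}\pi^{(k)}$, since the derivative is normalized by $\nu^{-k/2}$.

It remains to check that the integrands have compact support in all variables together. If $b_1=0$ and $c$ has only the row $c_1$, then
\[
u^-(b)u^+(c)=\begin{pmatrix}I-cb&c\\&I\end{pmatrix}u^-(b).
\]
The first factor on the right acts under $D$ by $\psi(-c_1b_2)$. Taking $c_1$ small, we find that $b_2$ is bounded on the support of $D(\pi(u^-(b))w)$. The translates of $w$ by bounded $b_2$ are finite in number, so we may repeat the argument with $c_2$ to bound $b_3$, and so on. The integrand in (2) is treated in the same way. \hfill$\Box$

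\subsection{Proof of Proposition \ref{bessel}}
We view $I_V(\pi)$ as the space of sections of an equivariant sheaf on the set of maximal isotropic subspaces $L$ of $V$. Let $\Omega$ be the open subset on which $L\cap X_l=0$.

\begin{lemma}\label{cells}
If $L\notin\Omega$, then $\psi$ is non-trivial on the subgroup of $\cB$ that fixes $L$ pointwise.
\end{lemma}

\begin{proof}
Let $i\le l$ be the largest index with $L\cap X_i\ne L\cap X_{i-1}$. Choose $x\in L\cap X_i$ outside $X_{i-1}$. For $x'\in(L+X_i)^\perp$ consider the skew endomorphism
\[
T:z\mapsto\la z,x\ra x'-\la z,x'\ra x .
\]
It kills $L+X_i$ and maps $X_l^\perp$ into $X_i$. So $\exp T$ lies in $\cB$ and fixes $L$ pointwise. Moreover
\[
\psi(\exp T)=\psi\big(\la e_i,x\ra\la x',y_i\ra\big),\qquad \la e_i,x\ra\ne0 .
\]
If this is trivial for all $x'$, then $y_i\in L+X_i$. For $i<l$ this contradicts the choice of $i$. For $i=l$ it is impossible because every vector in $y+X_l$ is anisotropic.
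\end{proof}

By Lemma \ref{cells} and the localization principle \cite[Theorem 6.9]{BZ76}, the sections over the complement of $\Omega$ have no non-zero $(\cB,\psi)$--coinvariants. Taking coinvariants is exact. So $I_V(\pi)$ has the same coinvariants as its subspace of sections supported in $\Omega$, and every section can be written as
\begin{equation}\label{split}
f=f_0+\sum_j\big(h_jf_j-\psi(h_j)f_j\big),\qquad \mathrm{supp}\,f_0\subset\Omega,\quad h_j\in\cB .
\end{equation}

Send $L\in\Omega$ to the image $L'$ of $L\cap X_l^\perp$ in $X_l^\perp/X_l=V'$. This is a maximal isotropic subspace of $V'$, and the fibers of $L\mapsto L'$ are the $\cB$--orbits. In particular these orbits are closed in $\Omega$, so the integrand of $\beta_0(f_0)$ has compact support. The sum in \eqref{split} contributes zero as soon as the compact open subgroup contains the $h_j$. Hence the stable integral exists and is $(\cB,\psi)$--equivariant.

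Fix $L'$ and let $L$ be spanned by $L'$ and $e_1,\dots,e_l$. The stabilizer of $L$ in $\cB$ acts on $L$ as the unipotent radical of a parabolic subgroup of type $(1,\dots,1,n-l)$. On its $l$--th row, the character $\psi$ is given by the linear form $\la\cdot,y\ra$ on $L'$.

Suppose $\delta=1$. By Witt's theorem $\cB\,O(W)$ has at most two orbits on $\Omega$, according to whether or not $L'\subset W$. If $L'\not\subset W$ the linear form is non-zero, and the coinvariants of the stalk vanish by \eqref{auto}. If $L'\subset W$ they are $\pi^-$.

Suppose $\delta=0$. Then $\dim L'=n'+1$, so $L'\not\subset W$ and there is a single orbit. The coinvariants of the stalk are those for $T_{k-1}$, which are again $\pi^-$.

In both cases only the orbit of the span of $\be$ contributes. Integration along the $\cB$--orbits, as in \cite[\S5]{BZ77}, shows that
\[
f\mapsto\big(h\mapsto\beta_0(hf)\big)
\]
identifies the coinvariants with a representation of $O(W)$ induced from the space $\pi^-$. The inducing subgroup is the stabilizer $P$ of the span of $\be$ in $O(W)$.

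We compute the action of $P$. Its unipotent radical moves $\be$ only by elements $u^+(c_k)$, and it preserves the invariant measure on $(\cB\cap M)\backslash\cB$. So it acts trivially. By \eqref{move}, an element $g$ of the Levi subgroup $G_{n'}$ acts by $\pi^-(g)$ times $\nu(g)$ to the power
\[
l-\frac{n-1+\delta}2-\frac{k-1}2=-\frac{n'-1+(1-\delta)}2 .
\]
This is the exponent in the definition of $I_W(\pi^-)$.

If $\delta=1$, then $P$ is the full stabilizer of the span of $\be_2$, and we obtain $I_W(\pi^-)$. If $\delta=0$, that stabilizer is $P\rtimes\{1,r\}$. The functions which are even under left translation by $r$ then form $I_W(\pi^-)$, and the odd ones form $I_W(\pi^-)\otimes\det$. \hfill$\Box$

\section{Descent of the intertwining operator II: the constant}\label{const}

We now prove Proposition \ref{descent}. Both sides are rational in $q^{-s/2}$. So we may assume that $\mathrm{Re}(s)\ll0$ and that $s$ avoids a given discrete set.

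\subsection{Proportionality}
The map $B^\theta\circ A_V$ factors through the $(\cB,\psi)$--coinvariants of $I_V(\pi_s)$. When $\delta=0$ it kills the summand twisted by $\det$, as the action of $-1\in O(W)$ shows. So $B^\theta\circ A_V=A'\circ B$ for an $O(W)$--map
\[
A':I_W(\pi_s^-)\longrightarrow I_W((\pi_s^-)^\theta).
\]

Apply Frobenius reciprocity, and filter the Jacquet module of $I_W(\pi_s^-)$ by the dimension $j$ in which a maximal isotropic subspace meets the span of $\be_2^*$. On the $j$--th piece, the eigenvalues of a scalar $t\in G_{n'}$ differ from its value on the target by $|t|^{\pm js}$ times characters independent of $s$. So for $s$ outside a discrete set only $j=0$ contributes. Since $\pi^-$ is irreducible, $A'$ is then a multiple of $A_W$. Thus
\begin{equation}\label{prop}
B^\theta\circ A_V=c(s)\,A_W\circ B
\end{equation}
for a scalar $c(s)$, which we must identify with $\gamma:=\gamma(s,R(\rho^N),\psi)$.

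\subsection{The generic part of the Jacquet module}
Let $V_1=V_{k,\delta}$ be spanned by $e_0$ and the $e_i,e_i^*$ with $i\le k$. Let $p:\pi\to\sigma$ be the projection onto the normalized Jacquet module for the group of all $u^-(b)$. Thus $\sigma$ is a representation of $G_k\times G_{n'}$ of finite length, and
\[
p\big(\pi(\diag(g,I))w\big)=\nu(g)^{-n'/2}\sigma(g)p(w),\qquad g\in G_k.
\]
By Lemma \ref{exch}, $\bar D$ is the composite of $p$ with the projection onto the $(U_k,\psi)$--coinvariants of $\sigma$. We write $A_1$, $B_1$, $B_1^\theta$ in this section for the operators attached to $V_1$ and the $G_k$--module $\sigma_s$. The last two are Jacquet integrals with values in $\pi^-$.

\begin{lemma}\label{top}
We have $B_1^\theta\circ A_1=\gamma\,B_1$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be any subquotient of $\sigma$. Apply Proposition \ref{bessel} to $V_1$ and $\sigma'_s$, noting that $B_1^\theta\circ A_1$ is $r$--invariant when $\delta=0$. There is a unique endomorphism $\Gamma(\sigma')$ of the Whittaker coinvariants of $\sigma'$ such that $B_1^\theta\circ A_1=\Gamma(\sigma')\circ B_1$. By uniqueness, it commutes with $G_{n'}$ and is compatible with submodules and quotients.

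The coinvariants of $\sigma$ form the irreducible representation $\pi^{(k)}$, so $\Gamma(\sigma)$ is a scalar. By exactness, $\sigma$ has a constituent $\tau\otimes\pi^{(k)}$ with $\tau$ generic, and the scalar can be computed on this constituent. The supercuspidal support of $\tau$ is that of $\pi$ with that of $\pi^{(k)}=\nu^{-1/2}Z(\rho^-)$ removed. It therefore corresponds to $\rho^N$, and Proposition \ref{generic} gives $\Gamma(\sigma)=\gamma$.
\end{proof}

Let $\psi_k(n(v,Y))$ be $\psi(v_k)$ if $\delta=1$ and $\psi(Y_{k-1,k})$ if $\delta=0$. It is understood to be trivial if $\delta=0$ and $k=1$. For $f\in I_V(\pi_s)$ put
\[
\Theta_0(f)=\int_{\cS}\bar D(f(\be n))\,\psi_k^{-1}(n)\,dn .
\]
Let $\Theta(f)=\Theta_0(f)$ if $\delta=1$, and $\Theta(f)=\Theta_0(f)+\Theta_0(rf)$ if $\delta=0$.

\begin{lemma}\label{unfold}
If $c\mapsto\Theta(m(u^+(c))f)$ has compact support in $(c_1,\dots,c_l)$, then
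\[
B^\theta(A_Vf)(\be_2^*)=\gamma\int\Theta\big(m(u^+(c))f\big)\,dc_1\cdots dc_l .
\]
\end{lemma}

\begin{proof}
We first factor $B^\theta$. Let $\Phi\in I_V(\pi_s^\theta)$. As a function of a frame $\bx$ of $V_1$, $p\Phi(\bx,\be_2)$ belongs to $I_{V_1}(\sigma_s^\theta)$.

Let $\cB'$ be the subgroup of $\cB$ that fixes $\be_2$. It is generated by $\cB\cap O(V_1)$ and the elements $m(u^+(c))$ of $\cB$. The latter change $(\bx,\be_2)$ by a left factor of the form $u^+(c')$, and $p\circ\pi^\theta(u^+(c'))=p$. So the integrand in the formula
\begin{equation}\label{iter}
\beta^\theta(\Phi)=\int^{\st}_{\cB'\backslash\cB}B_1^\theta\big(\bx\mapsto p\Phi((\bx,\be_2)h)\big)\,\psi^{-1}(h)\,dh
\end{equation}
is left invariant under $\cB'$. The quotient is represented by the elements
\[
n_c=n\Big(0,\begin{pmatrix}0&c\\-\tp c&0\end{pmatrix}\Big),\qquad c_i=0\text{ for }i>l .
\]
The character $\psi$ is trivial on them, and they commute with $r$ when $\delta=0$. If $\Phi$ is supported in $\Omega$, all integrands have compact support and \eqref{iter} is Fubini's theorem. On the sum in \eqref{split} both sides vanish. So \eqref{iter} holds for all $\Phi$.

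Apply it to the translate of $\Phi$ by the element of $O(W)$ which interchanges $\be_2$ and $\be_2^*$ and fixes $V_1$. That element conjugates $n_c$ to $m(u^+(c))$, so
\begin{equation}\label{iter2}
B^\theta\Phi(\be_2^*)=\int^{\st}B_1^\theta\big(\bx\mapsto p\Phi((\bx,\be_2^*)\,m(u^+(c)))\big)\,dc_1\cdots dc_l .
\end{equation}

Next we factor $A_V$, in the usual way (cf.\ \cite{Sh81,Wa}). Let $\cU$ be the unipotent radical of the stabilizer of the span of $\be_2^*$. Put $\cS_1=\cS\cap O(V_1)$ and $\cS_2=\cS\cap\cU$, so that $\cS=\cS_2\cS_1$ with the product measure. Consider the partial intertwining integral
\[
H_f(\be_1h)=\int_{\cS_2}pf(\be\, n_2h)\,dn_2,\qquad h\in O(V_1),
\]
which converges for $\mathrm{Re}(s)\ll0$.

The group $\cU\cap M$ consists of the $m(u^-(b))$, so this is an integral over $(\cU\cap M)\backslash\cU$. The stabilizer of $\be_1$ in $O(V_1)$ normalizes $\cU$, fixes $\be$ and preserves the quotient measure. Hence $H_f$ is a well defined function on the frames of $V_1$. By \eqref{move}, it transforms under $g\in G_k$ by $\sigma_s(g)$ times $\nu(g)$ to the power
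\[
n'-\frac{n-1+\delta}2-\frac{n'}2=-\frac{k-1+\delta}2 .
\]
Thus $H_f\in I_{V_1}(\sigma_s)$. Integrating over $\cS_1$ gives
\[
p\,A_Vf(\bx,\be_2^*)=A_1H_f(\bx),\qquad B_1(H_f)=\Theta(f).
\]
Use these identities for $m(u^+(c))f$, insert them in \eqref{iter2} with $\Phi=A_Vf$, and apply Lemma \ref{top}.
\end{proof}

\subsection{Evaluation on a test section}
Choose a vector $w$ of $\pi$ with $D(w)\ne0$. Let $\mathfrak a$ be a small ideal of the ring of integers of $F$, on which $\psi$ is trivial. Let $\cS(\mathfrak a)$ be the compact open subgroup of $\cS$ on which $v$ has entries in $\mathfrak a$ and $Y$ has entries in $\mathfrak a^2$. Let $f$ be the section supported on $G_n\be\,\cS(\mathfrak a)$ with $f(\be n)=w$ for $n\in\cS(\mathfrak a)$.

When $\delta=0$, the section $f$ is supported on one family of isotropic subspaces. So the terms involving $r$ vanish in what follows. By \eqref{move}, with $g=u^+(c)$,
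\begin{equation}\label{theta}
\Theta(m(g)f)=\bar D(\pi(g)w)\int_{\cS(\mathfrak a)}\psi_k^{-1}\big(n(gv,\,gY\,\tp g)\big)\,dv\,dY .
\end{equation}
We evaluate both sides of \eqref{prop} on $f$, at the frame $\be_2^*$.

\medskip
\noindent{\it The symmetric square.} Here $\delta=1$ and $l=k$. Let $v'$ be the column formed by the last $n'$ entries of $v$. The character in \eqref{theta} is $\psi^{-1}(v_k+c_kv')$. So the integral equals $\vol\,\cS(\mathfrak a)$ if $c_k$ lies in the lattice dual to $\mathfrak a^{\oplus n'}$, and it is zero otherwise. That lattice has volume $\vol(\mathfrak a)^{-n'}$.

By Lemma \ref{exch}(2), the function \eqref{theta} then has compact support in $c$. The integral of $\bar D(\pi(g)w)$ over $c_1,\dots,c_{k-1}$ is $D(\pi(u^+(c_k))w)=D(w)$. Lemma \ref{unfold} gives
\[
B^\theta(A_Vf)(\be_2^*)=\gamma\,\vol\,\cS(\mathfrak a)\,\vol(\mathfrak a)^{-n'}D(w).
\]
Let $\cS_W$ be the analogue of $\cS$ for $W$. The product $(\cB\cap\cS)\cS_W$ is the subgroup of $\cS$ defined by $v'=0$. Hence
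\begin{align*}
A_W(Bf)(\be_2^*)&=\int_{\cS_W}\int_{\cB\cap\cS}D(f(\be\, n\,n_W))\,\psi^{-1}(n)\,dn\,dn_W\\
&=\vol\,\cS(\mathfrak a)\,\vol(\mathfrak a)^{-n'}D(w),
\end{align*}
and $c(s)=\gamma$.

\medskip
\noindent{\it The exterior square.} Here $\delta=0$ and $l=k-1$, and we write $n(Y)$ for the elements of $\cS$. The factor $\bar D(\pi(g)w)$ confines $c$ to a compact set which does not depend on $\mathfrak a$. For $\mathfrak a$ small enough, the character in \eqref{theta} is trivial for all $c$ in this set. Lemmas \ref{unfold} and \ref{exch}(2) give
\[
B^\theta(A_Vf)(\be_2^*)=\gamma\,\vol\,\cS(\mathfrak a)\,D(w).
\]

The group $\cS_W$ is no longer contained in $\cS$. Let $n_W\in\cS_W$ have coordinates $(v,Y')$, indexed by $i,j>k$. It fixes $e_k+e_k^*$ and acts by
\[
e_i\mapsto e_i+v_i(e_k-e_k^*)+\sum_jY'_{ij}e_j^*,\qquad e_k\mapsto e_k+\sum_jv_je_j^* .
\]
So $n_W=m(g')\,n(Y'')$, where $g'=u^-(b_k)$ with $b_k=v$. The alternating matrix $Y''$ is supported in the indices $\ge k$ and is given by
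\[
Y''_{kj}=v_j,\qquad Y''_{ij}=Y'_{ij}-v_iv_j\qquad(i,j>k).
\]
The group $\cB\cap\cS$ consists of the $n(Y)$ with $Y_{ij}=0$ for $i,j\ge k$. For such $Y$, \eqref{move} gives
\[
\be\, n(Y)\,n_W=g'\,\be\, n\big(g'^{-1}Y\,\tp g'^{-1}+Y''\big).
\]
Since $g'$ is unipotent and involves only the indices $\ge k$, the map
\[
(n(Y),n_W)\mapsto n\big(g'^{-1}Y\,\tp g'^{-1}+Y''\big)
\]
is a measure preserving bijection from $(\cB\cap\cS)\times\cS_W$ onto $\cS$. It does not change the entry $Y_{k-1,k}$. On the preimage of $\cS(\mathfrak a)$ the character is therefore trivial, and $g'$ fixes $w$ once $\mathfrak a$ is small. Hence
\[
A_W(Bf)(\be_2^*)=\vol\,\cS(\mathfrak a)\,D(w),
\]
and again $c(s)=\gamma$. This proves Proposition \ref{descent}. \hfill$\Box$

\end{document}
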